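\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\gso}{Gd$_{2}$Sn$_{2}$O$_{7}$}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title[Thermodynamic Bounds on the Muon Relaxation Rate]
{Thermodynamic Bounds on the Zero Field Muon Relaxation Rate in Gd$_2$Sn$_2$O$_7$ and Other Insulating Magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the ordered phase of \gso, the muon spin relaxation rate $\lambda$ stays constant on cooling while the magnetic specific heat falls exponentially. The conflict between these observations has so far rested on spin wave theory. Here we prove that $\lambda$ is bounded by a multiple of the entropy per spin for any spin Hamiltonian with few-body interactions of bounded strength per site. The rate is the usual golden rule rate, averaged over muon positions and over the Larmor line. The host is treated exactly, with no assumption of order, quasiparticles, a gap or translation invariance. It follows that the activation energy of $\lambda$ is at least that of the entropy, less the muon Zeeman energy, and this is optimal. For untruncated dipolar interactions among $N$ spins, the prefactor grows as $(\ln N)^2$. We also prove a bound by the square root of the thermal energy, which is uniform in $N$ and unaffected by residual entropy. If the gapped specific heat of \gso\ is extrapolated to $20$~mK, the second bound lies an order of magnitude below the observed rate.
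\end{abstract}

\section{Introduction}

A positive muon stopped in a magnet precesses about the static part of the local field and exchanges its Zeeman energy with the fluctuating part. The rate $\lambda$ of this exchange is measured in muon spin relaxation ($\mu$SR) experiments \cite{Book}. Since the Zeeman energy is typically a few millikelvin, $\lambda$ probes the very bottom of the excitation spectrum. One expects it to vanish as the excitations freeze out.

In many frustrated magnets, $\lambda$ instead reaches a plateau at low temperature, a phenomenon known as persistent spin dynamics (PSD). Proposed explanations include an enhanced density of low energy states \cite{Yaouanc05} and one dimensional excitations on loops of spins \cite{Yaouanc15}. Quantum diffusion of the muon has also been suggested \cite{Quemerais} and tested in a nonmagnetic pyrochlore \cite{Rodriguez}. In particular compounds, there is evidence that the muon distorts its surroundings \cite{Foronda} or moves between nearby sites \cite{Hromov}.

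The sharpest form of the problem was given by McClarty {\it et al.} \cite{McClarty} for \gso, whose specific heat is activated \cite{Quilliam}. They computed the two-magnon Raman rate in linear spin wave theory and found that it collapses exponentially, in contrast with experiment. Higher order magnon processes are also expected to be suppressed \cite{Beeman}. Such calculations leave open whether strong interactions within the nearly flat bands, or degrees of freedom other than magnons, could sustain a plateau while leaving the thermodynamics activated. Quantum speed limits \cite{Nussinov,Carabba,Hamazaki} do not settle the question. Those for local observables involve local energy fluctuations, which generally survive in an interacting ground state. Nussinov and Chakrabarty \cite{Nussinov} obtain bounds in terms of the heat capacity when the Hamiltonian separates into uncorrelated parts.

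In this article, we show that activated thermodynamics forces activated relaxation, whatever the excitations may be. Our main result, Eqn.~(\ref{eqn:main}), bounds the low frequency inelastic spectral weight of a general spin system by its entropy. We know of no earlier inequality of this kind. Section~\ref{sec:gso} describes \gso\ and the class of Hamiltonians considered, and Section~\ref{sec:field} relates $\lambda$ to single spin spectral functions. The entropy bound is derived in Section~\ref{sec:entropy}. Section~\ref{sec:energy} gives a complementary bound in terms of the energy and evaluates it for \gso. Section~\ref{sec:disc} discusses which explanations of PSD remain possible.

\section{Gd$_{2}$Sn$_{2}$O$_{7}$}
\label{sec:gso}

The Gd$^{3+}$ ions in \gso\ carry spin $S=7/2$, with Land\'e factor $g_J=2$, and form a pyrochlore lattice. They order at about $1$~K in the Palmer-Chalker structure \cite{Wills,PalmerChalker}. The accepted Hamiltonian is
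\begin{equation}
\fl H=\sum_{j<l}\mathcal{J}_{jl}\,\mathbf{S}_j\cdot\mathbf{S}_l
+\mathcal{K}\sum_j(\mathbf{S}_j\cdot\hat{\mathbf{z}}_j)^2
+\mathcal{D}r_{\rm nn}^3\sum_{j<l}
\frac{\mathbf{S}_j\cdot\mathbf{S}_l-3(\mathbf{S}_j\cdot\hat{\mathbf{r}}_{jl})(\mathbf{S}_l\cdot\hat{\mathbf{r}}_{jl})}{r_{jl}^3},
\label{eqn:Hgso}
\end{equation}
where $\hat{\mathbf{z}}_j$ is the local $[111]$ axis and $r_{\rm nn}=3.70$~\AA. The nearest neighbour exchange is $\mathcal{J}_1=0.273$~K, while $\mathcal{K}=0.14$~K and $\mathcal{D}=0.049$~K \cite{McClarty,Quilliam}.

The specific heat has been measured down to $115$~mK. Its magnetic part is fitted by magnons with a gap of $1.24$~K, in a model with second and third neighbour couplings of magnitude $0.01\mathcal{J}_1$ \cite{Quilliam}. The calculation in Ref.~\cite{McClarty} has a smaller gap, about $0.7$~K. Muons precess in fields of $207$ and $442$~mT, corresponding to angular frequencies of $176$ and $376~\mu{\rm s}^{-1}$, and relax at a rate of about $0.6~\mu{\rm s}^{-1}$ down to $20$~mK \cite{Bonville,Chapuis}.

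Very little of this structure is needed for our main result. We consider $N$ sites, each with at most $q$ states, and any Hamiltonian of the form
\begin{equation}
H=\sum_{X:\,|X|\le k}h_X,\qquad \sum_{X\ni j}\|h_X\|\le g\quad\mbox{for every site }j.
\label{eqn:class}
\end{equation}
Here $h_X$ is Hermitian and acts on the set of sites $X$, and $\|\cdot\|$ is the operator norm. This class allows arbitrary crystal fields, anisotropic and ring exchange, applied fields and disorder, on any lattice. For Eqn.~(\ref{eqn:Hgso}), $q=8$ and $k=2$. The strength $g$ is independent of $N$ if the dipolar sum is cut off at any fixed range, and otherwise grows as $\ln N$.

We set $\hbar=k_B=1$. The Gibbs state $\rho$ at temperature $T=1/\beta$ has eigenstates $|n\rangle$, with energies $E_n\ge E_0$ and weights $\rho_n$. The entropy and thermal energy per site are
\[
s=-\frac{1}{N}\Tr\rho\ln\rho,\qquad u=\frac{1}{N}\Tr\rho(H-E_0).
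\]
They satisfy $u\le Ts$, because the free energy cannot exceed the ground state energy $E_0$.

\section{Field Fluctuations in Gd$_{2}$Sn$_{2}$O$_{7}$}
\label{sec:field}

Let $\mu$ label $N_\mu$ equally likely stopping sites. The field at these sites is $\mathbf{B}_\mu=\sum_j\Gamma_{\mu j}\mathbf{S}_j$, where $\Gamma$ is a real $3N_\mu\times3N$ matrix. For a muon with gyromagnetic ratio $\gamma$ and Larmor frequency $\omega>0$, the golden rule rates for the two directions of spin flip add up to \cite{Book,Moriya}
\begin{equation}
\lambda_\mu(\omega)=\frac{\pi\gamma^2}{2}\sum_{m,n}(\rho_m+\rho_n)\,
|\mathbf{e}\cdot\langle n|\mathbf{B}_\mu|m\rangle|^2\,\delta(\omega-E_n+E_m).
\label{eqn:FGR}
\end{equation}
The vector $\mathbf{e}=\hat{\mathbf{x}}\pm\rmi\hat{\mathbf{y}}$ is transverse to the static field. We use only $|\mathbf{e}|^2=2$, so its direction may vary between sites and between magnetic domains.

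A measured rate always involves a finite frequency resolution. We therefore define
\begin{equation}
\lambda=\frac{1}{N_\mu}\sum_\mu\int\rmd\omega\,w_\mu(\omega)\lambda_\mu(\omega),
\label{eqn:lambda}
\end{equation}
where each line shape $w_\mu$ is a probability density that vanishes outside an interval $[\omega_1,\omega_2]$ with $\omega_1>0$, and nowhere exceeds $1/\delta\omega$. The line shapes are otherwise arbitrary.

For a Hermitian operator $A$, introduce the even, nonnegative spectral function
\[
\Phi_A(\omega)=\sum_{m,n}\sqrt{\rho_m\rho_n}\,|\langle n|A|m\rangle|^2\,\delta(\omega-E_n+E_m).
\]
In Eqn.~(\ref{eqn:FGR}), $\rho_m+\rho_n=2\sqrt{\rho_m\rho_n}\cosh(\beta\omega/2)$. Also, for each pair of states,
\[
\sum_\mu|\mathbf{e}\cdot\langle n|\mathbf{B}_\mu|m\rangle|^2\le2\|\Gamma\|^2\sum_{j,\alpha}|\langle n|S_j^\alpha|m\rangle|^2 .
\]
With $\mathcal{A}\equiv6\pi\gamma^2\|\Gamma\|^2N/N_\mu$, it follows that
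\begin{equation}
\lambda\le\frac{\mathcal{A}}{\delta\omega}\,\frac{1}{3N}\sum_{j,\alpha}
\int_{\omega_1}^{\omega_2}\rmd\omega\,\cosh(\beta\omega/2)\,\Phi_{S_j^\alpha}(\omega).
\label{eqn:reduce}
\end{equation}
No correlations between different ions have been neglected in this step.

For dipolar coupling, $\|\Gamma\|$ can be bounded by Onsager's smearing argument \cite{Onsager}. Suppose that all ions and stopping sites are at least a distance $d$ apart, and surround each with a ball of volume $\Omega=\pi d^3/6$. Spread real vectors $\mathbf{a}_\mu$ and $\mathbf{c}_j$ uniformly over their balls. This gives magnetization densities $\mathbf{m}_a$ and $\mathbf{m}_c$ with squared $L^2$ norms $|a|^2/\Omega$ and $|c|^2/\Omega$. Disjoint uniformly magnetized balls interact exactly as point dipoles, so
\[
|a\cdot\Gamma c|=\mu_0g_J\mu_B\,|(\mathbf{m}_a,\mathcal{P}\mathbf{m}_c)|,
\]
where $\mathcal{P}$ is the orthogonal projector onto gradient fields. The two densities have disjoint supports, so $\mathcal{P}$ may be replaced by $\mathcal{P}-1/2$, which has norm $1/2$. Hence, for a sample of any size and shape,
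\begin{equation}
\|\Gamma\|\le\frac{\mu_0g_J\mu_B}{2\Omega}=12\left(\frac{\mu_0}{4\pi}\right)\frac{g_J\mu_B}{d^3}.
\label{eqn:Gamma}
\end{equation}
In \gso, we apply this to each family of stopping sites related by lattice translations, for which $N/N_\mu=4$. An average over families obeys the same bounds.

\section{Calculation of an Entropy Bound on $\lambda$}
\label{sec:entropy}

Let $H$ be of the form (\ref{eqn:class}) and let $0<T\le g$. We use units with $g=1$, so that $u\le s$. On each site choose a Hermitian operator $A_j$ with $\|A_j\|\le1$, and call $V_j=\rmi[H,A_j]$ its velocity. The quantity to be bounded is
\begin{equation}
\fl Q\equiv\sum_j\int_{-\infty}^{\infty}\rmd\omega\,\frac{\omega^2\,\Phi_{A_j}(\omega)}{\cosh(\beta\omega/2)}
=\sum_j\sum_{m,n}\frac{2\rho_m\rho_n}{\rho_m+\rho_n}\,|\langle n|V_j|m\rangle|^2 .
\label{eqn:Q}
\end{equation}
The argument has two parts. We first show that a joint measurement of all the velocities in a low energy state has Gaussian tails. We then write $Q$ as a correlation between the measured velocities and a second random vector, whose information content is limited by the entropy.

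For $\theta\in\mathbb{R}^N$, with Euclidean length $|\theta|$, put $\theta_X=\sum_{j\in X}|\theta_j|$ and $L_j=\sum_{X\ni j}\|h_X\|\theta_X$. Eqn.~(\ref{eqn:class}) and the Cauchy-Schwarz inequality give
\begin{equation}
\fl \sum_X\|h_X\|\theta_X^2\le k|\theta|^2,\qquad
\sum_jL_j^2\le k^2|\theta|^2,\qquad
L_j\le k\max_l|\theta_l| .
\label{eqn:sums}
\end{equation}
Now apply the unitary $\exp(\rmi\tau\,\theta\cdot A)$ to an arbitrary state, as in the proof of Bloch's theorem on persistent currents \cite{Bohm}. The energy above $E_0$ is a nonnegative function of $\tau$. Its slope at $\tau=0$ is $\langle\theta\cdot V\rangle$. Its second derivative is the expectation of a double commutator, and is at most $4\sum_X\|h_X\|\theta_X^2\le4k|\theta|^2$. Thus $\langle H-E_0\rangle+\tau\langle\theta\cdot V\rangle+2k|\theta|^2\tau^2\ge0$ for all $\tau$, and
\begin{equation}
|\langle\theta\cdot V\rangle|\le\sqrt{8k}\,|\theta|\,\langle H-E_0\rangle^{1/2}.
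\label{eqn:kick}
\end{equation}

The $V_j$ do not commute, but they can be estimated together from single site measurements \cite{Scott}. On a site with $q$ states, choose finitely many pure state projectors $\Pi_a$ and positive weights $\nu_a$ such that $\sum_a\nu_a\Pi_a\otimes\Pi_a$ equals the uniform average over all pure states. This is possible by Carath\'eodory's theorem. The operators $M_a=q\nu_a\Pi_a$ sum to the identity and define a measurement. With $\tilde M_a=(q+1)\Pi_a-1$, every operator on the site can be written as $O=\sum_a\Tr(O\tilde M_a)M_a$. The trace norm of $\tilde M_a$ is $2q-1$.

Measure every site in this way, and denote the outcome by $z=(z_1,\ldots,z_N)$, with $M_z=\bigotimes_jM_{z_j}$. An operator $O$ on a set $X$ has the estimator $o(z)=\Tr(O\bigotimes_{j\in X}\tilde M_{z_j})$, which depends only on the outcomes in $X$. For $|X|\le k$,
\[
\sum_zo(z)M_z=O,\qquad|o(z)|\le b\|O\|,\qquad b\equiv(2q-1)^k .
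\]
Let $v_j(z)$ be the sum over $X\ni j$ of the estimators of $\rmi[h_X,A_j]$. Then $\sum_zv_j(z)M_z=V_j$ and $|v_j|\le2b$. Grouping the terms by $X$, we write $\theta\cdot V=\sum_XV_X$ and $\theta\cdot v=\sum_Xv_X$, where $\|V_X\|\le2\|h_X\|\theta_X$ and $|v_X|\le2b\|h_X\|\theta_X$.

By Naimark's theorem, the measurement on site $j$ can be realized as a projective measurement on that site and an ancilla prepared in a state $|0\rangle_j$. On the enlarged space, the $v_X$ are mutually commuting local operators. Introduce the projectors $p_j=1-|0\rangle\langle0|_j$ and the nonnegative operator
\[
K=H-E_0+\sum_jp_j .
\]
Let $P$ project the ancillas in $X$ onto $|0\rangle$. The operator $O=v_X-V_X$ has norm at most $4b\|h_X\|\theta_X$ and obeys $POP=0$. Writing $O=(1-P)O+PO(1-P)$ shows that $|\langle O\rangle|\le2\|O\|\langle\sum_{j\in X}p_j\rangle^{1/2}$ in any state. Summing over $X$, with the Cauchy-Schwarz inequality and Eqn.~(\ref{eqn:sums}), we obtain
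\[
|\langle\theta\cdot v-\theta\cdot V\rangle|\le8b\sqrt{k}\,|\theta|\,\Big\langle\sum_jp_j\Big\rangle^{1/2}.
\]
We add Eqn.~(\ref{eqn:kick}) and use $8+64b^2\le81b^2$. In every state of the enlarged system, then,
\begin{equation}
|\langle\theta\cdot v\rangle|\le9b\sqrt{k}\,|\theta|\,\langle K\rangle^{1/2}.
\label{eqn:kick2}
\end{equation}

To obtain the tails of $v$, we use exponential weights in the manner of Combes and Thomas \cite{Combes}. Put $f=\theta\cdot v/2$ and $\Psi_\tau=\rme^{\tau f}|n\rangle|0\cdots0\rangle$ for $0\le\tau\le1$. This is an eigenvector of $\rme^{\tau f}K\rme^{-\tau f}$ with eigenvalue $E_n-E_0$. The Hermitian part of that operator is $\cosh(\tau\,{\rm ad}_f)K$, where ${\rm ad}_f=[f,\,\cdot\,]$. The normalized expectation of $K$ in $\Psi_\tau$ therefore satisfies
\[
\langle K\rangle_\tau\le E_n-E_0+\|(\cosh(\tau\,{\rm ad}_f)-1)K\| .
\]
Up to a constant, $K$ is a sum of terms $K_Y$ with $|Y|\le k$, whose norms add up to at most $2$ at each site. Because the $v_X$ commute, only those with $X\cap Y\ne\emptyset$ contribute when $K_Y$ is conjugated. This part of $f$ has norm at most $bL_Y$, where $L_Y=\sum_{j\in Y}L_j$.

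Suppose first that $\max_j|\theta_j|\le1/(2bk^2)$. Then $2bL_Y\le1$ by Eqn.~(\ref{eqn:sums}). Since $\cosh x-1\le x^2$ for $|x|\le1$,
\[
\fl \|(\cosh(\tau\,{\rm ad}_f)-1)K\|\le4b^2\sum_Y\|K_Y\|L_Y^2\le8b^2k\sum_jL_j^2\le8b^2k^3|\theta|^2 .
\]
The derivative of $\ln\|\Psi_\tau\|^2$ with respect to $\tau$ is $\langle\theta\cdot v\rangle_\tau$. We bound it with Eqn.~(\ref{eqn:kick2}) and integrate from $0$ to $1$. As $9\sqrt8<26$, the result is
\begin{equation}
\ln\Ex_n\,\rme^{\theta\cdot v}\le9b\sqrt{k}\,|\theta|\sqrt{E_n-E_0}+26b^2k^2|\theta|^2 ,
\label{eqn:tails}
\end{equation}
where $\Ex_n$ averages over the outcome distribution $P_n(z)=\langle n|M_z|n\rangle$. The restriction on $\theta$ can now be dropped. Any component larger than $1/(2bk^2)$ in magnitude may be split off, and contributes at most $2b|\theta_j|\le4b^2k^2\theta_j^2$ to the exponent.

Eqn.~(\ref{eqn:tails}) limits how well $v$ can be predicted from a small amount of information, by a standard duality \cite{Bobkov}. Let $P'$ be another distribution of $z$, with relative entropy $D$ with respect to $P_n$, and let $\bar v$ be the mean of $v$ under $P'$. Jensen's inequality gives $\theta\cdot\bar v\le D+\ln\Ex_n\rme^{\theta\cdot v}$. Optimizing over $\theta$, we find
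\[
|\bar v|\le9b\sqrt{k(E_n-E_0)}+2bk\sqrt{26D},
\]
so that $|\bar v|^2\le\kappa^2(E_n-E_0+D)$ with $\kappa^2\equiv185b^2k^2$.

Draw $n$ with probability $\rho_n$, draw $z$ from $P_n$, and let $y$ be any function of $z$ and independent noise. We apply the last inequality to the distribution of $z$ given $(n,y)$. The average of $D$ is the conditional mutual information $I(z;y|n)$. This is at most $I(z;y)$, because $n\to z\to y$ is a Markov chain. Averaging over $n$ at fixed $y$ can only reduce the mean square of $\bar v$. Since $u\le s$, we conclude that
\begin{equation}
\Ex\,|\Ex[v|y]|^2\le\kappa^2\,[Ns+I(z;y)].
\label{eqn:info}
\end{equation}

We turn to the second part of the argument. The outcome $z$ has probability $\Tr\rho M_z$. Associate with it the density matrix
\begin{equation}
\sigma_z=\frac{\rho^{1/2}M_z\rho^{1/2}}{\Tr\rho M_z},\qquad\Ex\,\sigma_z=\rho .
\label{eqn:ensemble}
\end{equation}
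Define Hermitian operators $R_j$ by
\[
\langle n|R_j|m\rangle=\frac{2\sqrt{\rho_m\rho_n}}{\rho_m+\rho_n}\,\langle n|V_j|m\rangle .
\]
For a density matrix $\chi$, let $r(\chi)$ be the vector with components $\Tr\chi R_j$, and write $r=r(\sigma_z)$. Evaluating the traces in the energy basis gives
\begin{equation}
\fl \Ex[v\cdot r]=\sum_j\Tr(\rho^{1/2}V_j\rho^{1/2}R_j)=Q,\qquad
\Ex|r|^2\le\sum_j\Tr\rho R_j^2=Q .
\label{eqn:corr}
\end{equation}

Consider a noisy observation $y_x=xr+\xi$, where $x\ge0$ and $\xi$ is an independent standard Gaussian vector. Let $\varepsilon(x)=\Ex|r-\Ex[r|y_x]|^2$ be the least mean square error in estimating $r$ from $y_x$. This function is nonincreasing, is at most $Q$, and tends to zero at large $x$. The identity of Guo, Shamai and Verd\'u \cite{Guo} states that
\begin{equation}
I(x)\equiv I(z;y_x)=I(r;y_x)=\int_0^x\rmd x'\,x'\varepsilon(x').
\label{eqn:GSV}
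\end{equation}
We bound the area under $\varepsilon(x)$ by adapting an argument used by Zadik \cite{Zadik} to prove Talagrand's majorizing measure theorem \cite{Talagrand}; see also Pathak and Zhivotovskiy \cite{Pathak}. The same area is used to compare sub-Gaussian and Gaussian vectors in Ref.~\cite{SubGaussian}. In our setting, the entropy enters through the penalty
\[
c(\chi)=\eta\Tr\chi(\ln\chi-\ln\rho)+\frac{1}{2\eta}\sum_j\Tr\chi R_j^2,\qquad\eta>0 .
\]
Each $\sigma_z$ has nonnegative entropy, so Eqns.~(\ref{eqn:ensemble}) and (\ref{eqn:corr}) give $\Ex\,c(\sigma_z)\le\eta Ns+Q/(2\eta)$.

For fixed $z$ and $\xi$, let
\[
F(x)=\max_\chi\Big\{\xi\cdot(r(\chi)-r)-\frac{x}{2}|r(\chi)-r|^2-c(\chi)\Big\}.
\]
The maximizer $\chi_x$ is unique, by strict concavity. It also maximizes $y_x\cdot r(\chi)-x|r(\chi)|^2/2-c(\chi)$, and so is a function of $y_x$ alone. Hence $\Ex|r(\chi_x)-r|^2\ge\varepsilon(x)$. As a maximum of affine functions, $F$ is convex, with $F'(x)=-|r(\chi_x)-r|^2/2$ almost everywhere. The choice $\chi=\sigma_z$ shows that $F(x)\ge-c(\sigma_z)$ for all $x$. Integrating $F'$, we get
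\[
\frac12\int_0^\infty\rmd x\,\varepsilon(x)\le\Ex F(0)+\eta Ns+\frac{Q}{2\eta}.
\]
The Gibbs variational principle, together with $\Ex[\xi\cdot r]=0$, gives
\[
\Ex F(0)=\eta\,\Ex\ln\Tr\exp\Big[\ln\rho+\sum_j\Big(\frac{\xi_jR_j}{\eta}-\frac{R_j^2}{2\eta^2}\Big)\Big].
\]
For a fixed Hermitian matrix $O$ and a random Hermitian matrix $Z$, Lieb's concavity theorem implies $\Ex\Tr\exp(O+Z)\le\Tr\exp(O+\ln\Ex\,\rme^Z)$ \cite{Lieb,Tropp}. We apply this to each $\xi_j$ in turn, using $\ln\Ex\exp(\xi_jR_j/\eta)=R_j^2/(2\eta^2)$. The mean of the trace is then at most $\Tr\rho=1$, and $\Ex F(0)\le0$ by Jensen's inequality. The best choice of $\eta$ yields
\begin{equation}
\mathcal{E}\equiv\int_0^\infty\rmd x\,\varepsilon(x)\le\sqrt{8NsQ}.
\label{eqn:area}
\end{equation}

We now combine Eqns.~(\ref{eqn:info}) and (\ref{eqn:area}) by revealing $r$ in stages. We may assume $Q>0$. Put $x_l=2^l\sqrt{Ns/Q}$ for $l=0,1,\ldots$, and realize all the observations together as $y_x=xr+\mathcal{B}(x^2)/x$, with $\mathcal{B}$ an independent $N$-dimensional Brownian motion. The distribution of $z$ given the observations up to $x$ depends only on $y_x$. Therefore $v^{(l)}=\Ex[v|y_{x_l}]$ and $r^{(l)}=\Ex[r|y_{x_l}]$ are martingales, $r^{(l)}\to r$ in mean square, and
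\begin{equation}
Q=\Ex[v^{(0)}\cdot r^{(0)}]+\sum_{l\ge0}\Ex[v^{(l+1)}\cdot(r^{(l+1)}-r^{(l)})].
\label{eqn:chain}
\end{equation}
Eqn.~(\ref{eqn:GSV}) gives $I(x_0)\le Ns/2$. By Eqns.~(\ref{eqn:info}) and (\ref{eqn:corr}), the first term is then at most $\kappa\sqrt{3NsQ/2}$. Since $\Ex|r^{(l+1)}-r^{(l)}|^2\le\varepsilon(x_l)$, the Cauchy-Schwarz inequality bounds the sum by
\[
\kappa\Big[\sum_l\frac{Ns+I(x_{l+1})}{x_l}\Big]^{1/2}\Big[\sum_lx_l\,\varepsilon(x_l)\Big]^{1/2}.
\]
Here $\sum_lNs/x_l=2\sqrt{NsQ}$. The monotonicity of $\varepsilon$ and $I$ gives
\[
\sum_lx_l\,\varepsilon(x_l)\le2\mathcal{E},\qquad
\sum_l\frac{I(x_{l+1})}{x_l}\le4\int_0^\infty\rmd x\,\frac{I(x)}{x^2}=4\mathcal{E},
\]
where the equality follows from Eqn.~(\ref{eqn:GSV}) on exchanging the integrals. With Eqn.~(\ref{eqn:area}), we arrive at
\[
Q\le\kappa\sqrt{NsQ}\,\Big\{\sqrt{3/2}+[2\sqrt8\,(2+4\sqrt8)]^{1/2}\Big\}\le10\kappa\sqrt{NsQ},
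\]
so that $Q\le100\kappa^2Ns$.

Restoring $g$, we have proved our main result. {\it For every Hamiltonian of the form (\ref{eqn:class}), all Hermitian single site operators with $\|A_j\|\le1$, and all $0<T\le g$,}
\begin{equation}
\fl \frac1N\sum_j\int_{-\infty}^{\infty}\rmd\omega\,\frac{\omega^2\,\Phi_{A_j}(\omega)}{\cosh(\beta\omega/2)}\le C\,g^2\,s(T),
\qquad C=2\times10^4\,k^2(2q-1)^{2k}.
\label{eqn:main}
\end{equation}
Taking $A_j=S_j^\alpha/S$, and using the evenness of $\Phi$ in Eqn.~(\ref{eqn:reduce}), we obtain
\begin{equation}
\lambda(T)\le\frac{\mathcal{A}\,C\,g^2S^2}{2\,\omega_1^2\,\delta\omega}\,\cosh^2\Big(\frac{\omega_2}{2T}\Big)\,s(T).
\label{eqn:lambdaS}
\end{equation}

The hyperbolic factor is close to one for $T\gtrsim\omega_2$, which covers all the measurements on \gso. In that range, a plateau in $\lambda$ requires a temperature independent lower bound on the entropy. To describe the limit $T\to0$, define the activation energy $\Delta_\lambda=\liminf_{T\to0}(-T\ln\lambda)$, and likewise $\Delta_s$ and $\Delta_u$, with the thermodynamic limit taken first. If $g$, $\mathcal{A}$ and the line parameters are fixed, then
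\begin{equation}
\Delta_\lambda\ge\Delta_s-\omega_2 .
\label{eqn:activation}
\end{equation}

Two examples with independent ions show that these exponents are optimal. In both, $\omega_0$ lies within the Larmor line. For spins $1/2$ split by $\omega_0$, Eqn.~(\ref{eqn:FGR}) gives a temperature independent rate, while $\Delta_s=\omega_0$. Since $\omega_0$ may approach $\omega_2$, the subtraction in Eqn.~(\ref{eqn:activation}) cannot be reduced. For spins $1$ in an orthorhombic crystal field, with levels $0$, $\Delta$ and $\Delta+\omega_0$ where $\Delta\gg\omega_2$, one spin component connects the upper two levels. At low temperature, $\lambda\propto\rme^{-\beta\Delta}$ and $s\simeq\beta\Delta\,\rme^{-\beta\Delta}$. No higher power of $s$ can therefore appear in Eqn.~(\ref{eqn:lambdaS}).

\section{Calculation of an Energy Bound on $\lambda$}
\label{sec:energy}

The constant in Eqn.~(\ref{eqn:lambdaS}) is large, and for untruncated dipolar interactions it contains $(\ln N)^2$. We now derive a bound with a modest constant that is uniform in $N$, at the price of a square root. Write Eqn.~(\ref{eqn:Hgso}), or any other quadratic spin Hamiltonian, as $H=\frac12\sum_{j,l}\mathbf{S}_j\cdot J_{jl}\mathbf{S}_l$. The real symmetric matrix $J$ includes the single ion terms. Let $W$ be the difference between its largest and smallest eigenvalues. For a fixed component $\alpha$, consider the autocorrelation function
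\[
G(t)=\frac1N\sum_j\Tr[\rho^{1/2}S_j^\alpha(t)\rho^{1/2}S_j^\alpha]
=\frac1N\sum_j\int\rmd\omega\,\Phi_{S_j^\alpha}(\omega)\cos\omega t .
\]

We use the ensemble (\ref{eqn:ensemble}) again, but now $M_z$ projects onto the joint eigenstate of the $S_j^\alpha$ with eigenvalues $z_j$. The $\sigma_z$ are then White's minimally entangled typical thermal states \cite{White}. Evolve $\sigma_z$ for a time $t$, apply the unitary $\exp(\rmi\tau\sum_jz_jS_j^\alpha)$, and average the resulting energy above $E_0$ over $z$. This gives a nonnegative function of $\tau$ whose value at $\tau=0$ is $Nu$. Its slope there is $N\dot G(t)$, because $\Ex[z_j\sigma_z]=\rho^{1/2}S_j^\alpha\rho^{1/2}$.

The unitary replaces $J$ by $\rme^{-\tau\Lambda}J\rme^{\tau\Lambda}$, where $\Lambda$ is real and antisymmetric with $\|\Lambda\|\le S$. The second derivative of this matrix has norm $\|[\Lambda,[\Lambda,J]]\|$. This is at most $2S^2W$, since $J$ can be shifted by a multiple of the identity to have norm $W/2$. For any real symmetric matrix $J'$, the operator $\sum_{j,l}\mathbf{S}_j\cdot J'_{jl}\mathbf{S}_l$ has norm at most $\|J'\|NS(S+1)$, as one sees by letting $J'$ act on the column of vectors $S_j^\alpha|\psi\rangle$. It follows that
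\[
0\le u+\tau\dot G(t)+\frac{\tau^2}{2}S^3(S+1)W
\]
for all $\tau$. Hence, at every time and temperature,
\begin{equation}
|\dot G(t)|\le\dot G_{\max}\equiv\sqrt{2S^3(S+1)\,W\,u(T)}.
\label{eqn:speed}
\end{equation}

Multiply the inequality $G(0)-G(t)\le\dot G_{\max}t$ by $\omega_1\rme^{-\omega_1t}$ and integrate over $t>0$. This gives
\[
\frac1N\sum_j\int_{-\infty}^\infty\rmd\omega\,\frac{\omega^2}{\omega^2+\omega_1^2}\,\Phi_{S_j^\alpha}(\omega)\le\frac{\dot G_{\max}}{\omega_1}.
\]
The fraction is at least $1/2$ for $|\omega|\ge\omega_1$, and $\Phi$ is even. The weight per site at $\omega\ge\omega_1$ is thus at most $\dot G_{\max}/\omega_1$, and Eqn.~(\ref{eqn:reduce}) becomes
\begin{equation}
\lambda(T)\le\frac{\mathcal{A}}{\omega_1\,\delta\omega}\cosh\Big(\frac{\omega_2}{2T}\Big)\sqrt{2S^3(S+1)\,W\,u(T)} .
\label{eqn:lambdaU}
\end{equation}

For \gso, $W$ is at most the sum of the spectral widths of the separate interactions. The pyrochlore adjacency matrix has its spectrum in $[-2,6]$, so nearest neighbour exchange contributes $8\mathcal{J}_1$. The anisotropy contributes $2\mathcal{K}$. Couplings of $0.01\mathcal{J}_1$ to at most $24$ second and third neighbours contribute no more than $0.48\mathcal{J}_1$. For the dipolar part, we repeat the smearing of Section~\ref{sec:field} with balls of diameter $r_{\rm nn}$. Apart from a self-energy proportional to $|c|^2$, the dipolar quadratic form is $\mu_0(g_J\mu_B)^2(\mathbf{m}_c,\mathcal{P}\mathbf{m}_c)$. As $0\le\mathcal{P}\le1$, its width is at most $\mu_0(g_J\mu_B)^2/\Omega=24\mathcal{D}$. Altogether, $W\le3.8$~K for any size and shape of sample. In particular, $\Delta_\lambda\ge(\Delta_u-\omega_2)/2$ in the thermodynamic limit of the full dipolar model.

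To evaluate Eqn.~(\ref{eqn:lambdaU}), we assume that the muon stops at least $d=2.5$~\AA\ from every Gd$^{3+}$ ion. Eqn.~(\ref{eqn:Gamma}) gives $\|\Gamma\|\le1.43$~T, and with $\gamma=851.6~\mu{\rm s}^{-1}{\rm T}^{-1}$ we have $\mathcal{A}\le1.12\times10^8~\mu{\rm s}^{-2}$. The choice $\omega_1=150~\mu{\rm s}^{-1}$ and $\omega_2=400~\mu{\rm s}^{-1}$ ($3.1$~mK) encloses both precession lines. For $T\ge10$~mK, we then find
\begin{equation}
\lambda\,\delta\omega\le3.8\times10^{12}\,\sqrt{u/(1\,{\rm K})}\ \ \mu{\rm s}^{-2}.
\label{eqn:number}
\end{equation}
We take $\delta\omega=3~\mu{\rm s}^{-1}$, about the inverse of the $0.3~\mu$s over which precession is seen \cite{McClarty}. The fitted specific heat \cite{Quilliam} corresponds to one Bose mode per ion, each of energy at least $\Delta=1.24$~K. If this form continues to lower temperature, then $u\le\Delta/(\rme^{\beta\Delta}-1)$, which is below $1.5\times10^{-27}$~K at $20$~mK. Eqn.~(\ref{eqn:number}) gives $\lambda\le0.05~\mu{\rm s}^{-1}$, compared with the observed $0.6~\mu{\rm s}^{-1}$.

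\section{Discussion and Conclusions}
\label{sec:disc}

We have shown that the golden rule relaxation rate in a spin system is controlled by its equilibrium thermodynamics. The exponential collapse that McClarty {\it et al.} \cite{McClarty} found for one process in a harmonic theory holds for the sum of all processes in the interacting system, as soon as the entropy is activated. Since Eqn.~(\ref{eqn:FGR}) contains the exact eigenstates, it includes magnon interactions of any strength, bound states, and excitations of loops or domain walls. None of these can keep $\lambda$ finite as $T\to0$ while the thermodynamic activation energy exceeds the Zeeman energy $\omega_2$. The same inequalities apply to the spin lattice relaxation of a spin $1/2$ nucleus.

The two bounds have different strengths. Eqn.~(\ref{eqn:lambdaS}) has the optimal exponent. Eqn.~(\ref{eqn:lambdaU}) requires only the integral of the specific heat, so it remains useful in systems with a residual entropy. We have not proved the optimal exponent uniformly in $N$ for untruncated dipolar interactions.

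The numerical comparison with \gso\ is much less robust than the inequalities. Our constants cover the worst case over a large class of Hamiltonians, and Eqn.~(\ref{eqn:number}) falls below the plateau only at about $22$~mK. With a gap of $0.7$~K, it would do so at about $12$~mK, which is below the measured range. The estimate also extrapolates the specific heat beneath $115$~mK. Existing calorimetry, combined with our bounds, does not exclude a very weak gapless contribution that relaxes the muon.

The hypotheses of the derivation show where an explanation of PSD can lie. The first possibility is a source of entropy beyond the gapped magnons. The low energy excitations of Refs.~\cite{Yaouanc05,Yaouanc15} would be one such source. Defects and the Gd nuclear spins, whose levels span about $16$~mK \cite{Quilliam}, are others. The second possibility is that the muon changes its surroundings \cite{Foronda}. Eqn.~(\ref{eqn:lambdaS}) needs no translation invariance, so it also applies to a host with $N_\mu$ distorted regions. Since $\mathcal{A}\propto N/N_\mu$, it bounds $\lambda$ by a multiple of the total entropy per region, which would then have to escape freezing. The remaining possibilities lie outside the equilibrium golden rule. They include motion of the muon \cite{Quemerais,Hromov}, a host that is out of equilibrium, and effects of higher order in the coupling to the muon spin.

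\Bibliography{99}
\bibitem{Book} Yaouanc A and Dalmas de R\'eotier P 2011 {\it Muon Spin Rotation, Relaxation, and Resonance: Applications to Condensed Matter} (Oxford: Oxford University Press)

\bibitem{Yaouanc05} Yaouanc A {\it et al.} 2005 Magnetic density of states at low energy in geometrically frustrated systems {\it Phys. Rev. Lett.} {\bf 95} 047203

\bibitem{Yaouanc15} Yaouanc A {\it et al.} 2015 Evidence for unidimensional low-energy excitations as the origin of persistent spin dynamics in geometrically frustrated magnets {\it Phys. Rev. B} {\bf 91} 104427

\bibitem{Quemerais} Qu\'emerais P, McClarty P and Moessner R 2012 Possible quantum diffusion of polaronic muons in Dy$_2$Ti$_2$O$_7$ spin ice {\it Phys. Rev. Lett.} {\bf 109} 127601

\bibitem{Rodriguez} Rodriguez J A {\it et al.} 2013 Muon diffusion and electronic magnetism in Y$_2$Ti$_2$O$_7$ {\it Phys. Rev. B} {\bf 87} 184427

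\bibitem{Foronda} Foronda F R {\it et al.} 2015 Anisotropic local modification of crystal field levels in Pr-based pyrochlores: a muon-induced effect modeled using density functional theory {\it Phys. Rev. Lett.} {\bf 114} 017602

\bibitem{Hromov} Hromov A {\it et al.} 2026 Non-equilibrium muon dynamics imitating fractional spin excitations in a quantum spin chain {\it Preprint} arXiv:2610.21523

\bibitem{McClarty} McClarty P A, Cosman J N, Del Maestro A G and Gingras M J P 2010 Calculation of the expected zero field muon relaxation rate in the geometrically frustrated rare earth pyrochlore \gso\ antiferromagnet {\it Preprint} arXiv:1011.5689

\bibitem{Quilliam} Quilliam J A {\it et al.} 2007 Evidence for gapped spin-wave excitations in the frustrated \gso\ pyrochlore antiferromagnet from low-temperature specific heat measurements {\it Phys. Rev. Lett.} {\bf 99} 097201

\bibitem{Beeman} Beeman D and Pincus P 1968 Nuclear spin-lattice relaxation in magnetic insulators {\it Phys. Rev.} {\bf 166} 359

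\bibitem{Nussinov} Nussinov Z and Chakrabarty S 2021 Exact universal chaos, speed limit, acceleration, Planckian transport coefficient, ``collapse'' to equilibrium, and other bounds in thermal quantum systems {\it Preprint} arXiv:2107.10222

\bibitem{Carabba} Carabba N, H\"ornedal N and del Campo A 2022 Quantum speed limits on operator flows and correlation functions {\it Preprint} arXiv:2207.05769

\bibitem{Hamazaki} Hamazaki R 2023 Quantum velocity limits for multiple observables: conservation laws, correlations, and macroscopic systems {\it Preprint} arXiv:2305.03190

\bibitem{Wills} Wills A S {\it et al.} 2006 Magnetic ordering in \gso: the archetypal Heisenberg pyrochlore antiferromagnet {\it J. Phys.: Condens. Matter} {\bf 18} L37

\bibitem{PalmerChalker} Palmer S E and Chalker J T 2000 Order induced by dipolar interactions in a geometrically frustrated antiferromagnet {\it Phys. Rev. B} {\bf 62} 488

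\bibitem{Bonville} Bonville P {\it et al.} 2004 Transitions and spin dynamics at very low temperature in the pyrochlores Yb$_2$Ti$_2$O$_7$ and \gso\ {\it Hyperfine Interactions} {\bf 156/157} 103

\bibitem{Chapuis} Chapuis Y {\it et al.} 2009 Probing the ground state of \gso\ through $\mu$SR measurements {\it Physica B} {\bf 404} 686

\bibitem{Moriya} Moriya T 1956 Nuclear magnetic relaxation in antiferromagnetics {\it Prog. Theor. Phys.} {\bf 16} 23

\bibitem{Onsager} Onsager L 1939 Electrostatic interaction of molecules {\it J. Phys. Chem.} {\bf 43} 189

\bibitem{Bohm} Bohm D 1949 Note on a theorem of Bloch concerning possible causes of superconductivity {\it Phys. Rev.} {\bf 75} 502

\bibitem{Scott} Scott A J 2006 Tight informationally complete quantum measurements {\it J. Phys. A: Math. Gen.} {\bf 39} 13507

\bibitem{Combes} Combes J M and Thomas L 1973 Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators {\it Commun. Math. Phys.} {\bf 34} 251

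\bibitem{Bobkov} Bobkov S G and G\"otze F 1999 Exponential integrability and transportation cost related to logarithmic Sobolev inequalities {\it J. Funct. Anal.} {\bf 163} 1

\bibitem{Guo} Guo D, Shamai S and Verd\'u S 2005 Mutual information and minimum mean-square error in Gaussian channels {\it IEEE Trans. Inf. Theory} {\bf 51} 1261

\bibitem{Zadik} Zadik I 2026 A Bayesian proof and interpretation of Talagrand's majorizing measure theorem {\it Preprint} arXiv:2605.30321

\bibitem{Talagrand} Talagrand M 1987 Regularity of Gaussian processes {\it Acta Math.} {\bf 159} 99

\bibitem{Pathak} Pathak R and Zhivotovskiy N 2026 A remark on the majorizing measures theorem for general processes {\it Preprint} arXiv:2606.03973

\bibitem{SubGaussian} Information, estimation and the sub-Gaussian comparison theorem 2026 {\it Preprint} arXiv:2612.31552

\bibitem{Lieb} Lieb E H 1973 Convex trace functions and the Wigner-Yanase-Dyson conjecture {\it Adv. Math.} {\bf 11} 267

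\bibitem{Tropp} Tropp J A 2012 User-friendly tail bounds for sums of random matrices {\it Found. Comput. Math.} {\bf 12} 389

\bibitem{White} White S R 2009 Minimally entangled typical quantum states at finite temperature {\it Phys. Rev. Lett.} {\bf 102} 190601
\end{thebibliography}
\end{document}
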